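\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[ruled]{algorithm2e}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\out}{\mathrm{out}}
\newcommand{\Hadd}{\mathcal{H}_{\mathrm{add}}}
\newcommand{\Hint}{\mathcal{H}_{\mathrm{int}}}
\newcommand{\Hfree}{\mathcal{H}_{\mathrm{free}}}

\title{Localizing Causal Variants without Parents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The randomness of meiosis can certify that a region of the genome contains a causal variant, whatever the confounders may be. Existing tests of this kind need the phased haplotypes of a parent. We show that genotyped parents are neither necessary nor sufficient. Two siblings are enough: their genotype difference, multiplied by a three-point contrast of their identity-by-descent sharing, is an exactly unbiased substitute for the score one would compute from perfectly phased parents. The resulting test is valid in finite samples, and no valid test improves on its sample size by more than a constant factor, even with phased parents. By contrast, when the population does not reveal phase, no number of trios can localize a variant of moderate effect. Finally, we determine up to constants how many families are needed for every sibship size under three null hypotheses, the broadest of which uses no genetic map and no model of recombination.
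\end{abstract}

\section{Introduction}

Comparisons within families remove the environmental confounding that affects genome-wide association studies (GWAS), but they do not say where on a chromosome the cause of an association lies. Admixture and assortative mating correlate distant variants, and these correlations survive within families \cite{bates,veller}. Bates, Sesia, Sabatti and Cand\`es \cite{bates} addressed this with the Local Digital Twin Test, which treats the position of a crossover inside a window as a randomized treatment. They identified two main limitations. The test takes the parents' computationally phased haplotypes to be correct, and it needs many genotyped parents.

Both limitations are serious. Even in the UK Biobank, phasing errors are at least about as frequent as crossovers \cite{loh,browning}, and the one looks like the other. That cohort also has about twenty times as many sibling pairs as trios \cite{bycroft}, and large within-family studies are built from siblings \cite{howe}. Yet a sibling pair seems to lack what the test needs, since it reveals neither the parental haplotypes nor which child carries a given crossover. We therefore ask which family data make causal localization possible, and how many families it takes.

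\subsection{Our contribution}

Let $h$ be the radius of the window in Morgans, and let $\beta$ measure the effect of a variant at its center.

\begin{enumerate}
\item {\bf Localization from sibling pairs} We give a finite-sample test that uses no parents and no phase. It allows arbitrary confounding, linkage disequilibrium (LD), epistasis within a child's genome, gene--environment interaction and untyped variants. It needs of order $1/(h\beta^2)$ pairs (Theorems~\ref{thm:identity} and~\ref{thm:test}).

\item {\bf The limits of trios} If the population carries little information about phase, then every trait with moderate effects gives exactly the same distribution of trio data as some trait with no causal variant in the window (Theorem~\ref{thm:trio}). Phasing errors that are only $\beta$ times as frequent as crossovers can have the same consequence (Proposition~\ref{prop:phase}). This answers the robustness question of \cite{bates} in the worst case.

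\item {\bf The sample size of every sibship design} We prove matching upper and lower bounds for each number of children (Theorem~\ref{thm:table}). They cover arbitrary interactions between the siblings' genomes, and laws of meiosis that are unknown and confounded with the trait. In every case, adding the parents' genotypes changes the sample size by at most a constant factor.
\end{enumerate}

\subsection{Siblings, phase, and localization in the literature}

The transmission disequilibrium test \cite{tdt} has versions for siblings and for missing parents \cite{stdt,rabinowitz}, and recent estimators impute the parents \cite{young,guan}. These methods remove environmental confounding but respond to any correlated causal variant on the chromosome. Joint analyses of linkage and association ask whether a marker explains a linkage signal, using a parametric model for the trait \cite{fulker99,li}. Knockoff methods localize by modeling the haplotypes of the population \cite{sesia,yang}.

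The closest work is \cite{bates}, from which we take the local null hypothesis and the use of crossovers as an experiment. That approach has since been applied to Mendelian randomization \cite{tudball,lapierre}. We know of no earlier test of the local null that dispenses with parents, phase, and models of both the trait and the population.

Several of our ingredients are classical. Conditioning on flanking markers to isolate an interval is the basis of composite interval mapping in experimental crosses \cite{zeng}. Sharing at flanking markers is used in sib-pair interval mapping \cite{fulker94}, and one of our auxiliary tests is a local form of Haseman--Elston regression \cite{he}. Linkage analysts know that one child of a phase-unknown parent is uninformative about recombination \cite{ott}, and that crossovers limit resolution \cite{kl}. Our lower bounds establish such limits for all valid tests, including those that also use association.

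\section{Causal inference in the sibship design}

\subsection{Setting}

We observe $n$ independent and identically distributed families, each with $K$ children. There are finitely many SNPs, and we ignore mutation. Label the two strands of parent $s\in\{m,f\}$ by $\pm1$, and let $A$ collect the four parental haplotypes. Let $\Delta^s(t)\in\{-1,0,1\}$ be the allele on strand $+1$ minus the allele on strand $-1$ at site $t$.

At each position $t$, child $c$ inherits strand $U_c^s(t)\in\{\pm1\}$ from parent $s$. We call $U_c=(U_c^m,U_c^f)$, taken over the whole genome, the child's \emph{inheritance pattern}, and we write $U=(U_1,\dots,U_K)$. The child's genotype is
\[
X_c(t)=M(t)+\tfrac12\sum_s\Delta^s(t)U_c^s(t),
\]
where $M(t)$ is the average of the parents' genotypes. The phenotypes $Y_1,\dots,Y_K$ lie in $[-1,1]$, after a transformation if necessary. Their law given $(A,Z,U)$ is unknown. Here $Z$ is an unobserved confounder, and the joint law of $(A,Z)$ is unrestricted.

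For children 1 and 2, put
\[
S^s(t)=U_1^s(t)U_2^s(t),\qquad I(t)=1+\tfrac12\{S^m(t)+S^f(t)\}.
\]
Thus $I(t)\in\{0,1,2\}$ counts the strands shared \emph{identically by descent} (IBD). We write $I_{cc'}$ for other pairs. As is usual in linkage analysis, we treat these counts as observed; Section~\ref{sec:ibd} explains how to obtain them without phasing. We compare three kinds of data.
\begin{itemize}
\item {\bf Sibship data} The children's genotypes, phenotypes and pairwise IBD counts.
\item {\bf Unphased family data} In addition, the haplotypes that each parent did and did not transmit to each child, and $S^m,S^f$ for each pair. This includes the parents' genotypes.
\item {\bf Oracle data} All of $(A,U,Y)$, as with perfectly phased and fully informative parents.
\end{itemize}

\subsection{Three null hypotheses}

Fix a SNP $j$ on a chromosome of length $\ell$, and a window $g=(L,R)=(j-h,j+h)$ on that chromosome. Positions are in Morgans. Let $U^{\out}$ denote the inheritance patterns outside $g$, including the endpoints and the other chromosomes.

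\begin{definition}[Inert window]
The window $g$ is \emph{inert} if the law of $Y$ given $(A,Z,U)$ depends on $U$ only through $U^{\out}$.
\end{definition}

A window with no causal variant, typed or untyped, is inert. For one child and fully informative markers, this is the local null of \cite{bates}.

In \emph{Haldane's model} \cite{haldane}, which is the model used in \cite{bates}, the paths $U_c^s$ are independent across children, parents and chromosomes, and independent of $(A,Z)$. Each starts from a fair sign and changes sign at the points of a rate-one Poisson process, the \emph{crossovers}. A path is then Markov, with correlation $e^{-2d}$ at distance $d$.

We consider three nested classes of models, in all of which $g$ is inert.
\begin{itemize}
\item {\bf Additive sibling effects, $\Hadd$} Haldane's model holds, and for some bounded functions $F_{cc'}$,
\begin{equation}\label{eq:add}
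\E[Y_c\mid A,Z,U]=\sum_{c'}F_{cc'}(A,Z,U_{c'}^{\out}).
\end{equation}
This includes the usual case, in which each phenotype is an arbitrary function of the child's own genome outside $g$, the confounders, and noise.
\item {\bf Interacting siblings, $\Hint$} Haldane's model holds, and nothing more is assumed.
\item {\bf Unknown meiosis, $\Hfree$} Given $(A,Z)$, the children's patterns on the chromosome of $g$ are i.i.d.\ and independent of the other chromosomes. Their law is arbitrary and may depend on $(A,Z)$. This allows crossover interference, segregation distortion, and maps that differ between parents.
\end{itemize}

\subsection{A benchmark alternative}

We compare designs at a simple alternative $P_\beta$. Haldane's model holds and the parents' genotypes are fixed. The mother is heterozygous at $j$ and the father is homozygous there. At all heterozygous sites, the signs $\Delta^s(t)$ are independent and fair. Given $(A,U)$, the phenotypes $Y_c\in\{\pm1\}$ are independent, with
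\[
\E[Y_c\mid A,U]=\beta\xi_c,\qquad \xi_c=\Delta^m(j)U_c^m(j).
\]
The sign $\xi_c$ records which maternal allele the child received, so $j$ is the only causal variant.

\section{Localizing causal regions with sibling pairs}

\subsection{A sibling can replace the parents}

With oracle data, one would correlate $Y_1$ with the local residual
\[
X_1(j)-\bar X_1(j),\qquad \bar X_1(j)=\E[X_1(j)\mid A,U_1^{\out}].
\]
This is the difference between the child and the average of its local digital twins. It cannot be computed from a sibling pair, but it can be estimated without bias. Define
\begin{equation}\label{eq:psi}
D=X_2(j)-X_1(j),\qquad
\psi=2\left\{I(j)-1-\frac{I(L)+I(R)-2}{1+e^{-4h}}\right\},\qquad
\tau=\tanh(2h).
\end{equation}
Let $H=\frac12\E[\Delta^m(j)^2+\Delta^f(j)^2]$ be the parental heterozygosity at $j$. All proofs are in Appendix~\ref{app:proofs}.

\begin{theorem}[A sibling recovers the local residual]\label{thm:identity}
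Under Haldane's model,
\begin{equation}\label{eq:identity}
\E[D\psi\mid A,Z,U_1]=X_1(j)-\bar X_1(j).
\end{equation}
Moreover, $\E[\{X_1(j)-\bar X_1(j)\}^2]=H\tau/2$ and $\E[(D\psi)^2]=2H\tau(2+\tau)$.
\end{theorem}

The reason is that $S^s=U_1^sU_2^s$ is the first child's path seen through noise. Unlike a phasing error, this noise has a known law and is independent of the confounders, so its effect can be inverted.

The inversion inflates the variance by a bounded factor, however narrow the window. The exact coefficient in \eqref{eq:psi} matters. The usual regression of $I(j)$ on the flanking counts has a coefficient that differs from ours by about $h$. It would let variants outside $g$ contribute at the same order as those inside.

\subsection{The Local Sibling Test}

Identity \eqref{eq:identity} gives a bounded score whose null mean is zero. Algorithm~\ref{alg:test} turns it into a finite-sample test by the betting method of \cite{wsr}.

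\begin{algorithm}[h]
\DontPrintSemicolon
For each family $i$, compute $W_i=\frac12(Y_1-Y_2)D\psi$.\;
Set $\Lambda=\{\pm2^{-k}/24:\ k=0,1,\dots,\lceil\log_2n\rceil\}$.\;
Compute $\mathcal E=|\Lambda|^{-1}\sum_{\lambda\in\Lambda}\prod_{i=1}^n(1+\lambda W_i)$.\;
\KwResult{An e-value $\mathcal E$, and the p-value $\min(1,1/\mathcal E)$, for the window $g$.}
\caption{The Local Sibling Test}\label{alg:test}
\end{algorithm}

To describe its power, suppose that Haldane's model holds, that $H>0$, and that $j$ is the only causal variant in $g$. More precisely, suppose that $\E[Y_c\mid A,Z,U]$ is an arbitrary $[-1,1]$-valued function of $(A,Z,U_c^{\out})$ and of the two alleles $x_c^m,x_c^f$ inherited at $j$. Let $\delta_c^s$ be the change in this function when $x_c^s$ is set to 1 rather than 0, with everything else fixed. Define the weighted average causal effect
\[
\bar\beta=\frac{\sum_{c\le2}\sum_s\E[\omega_c^s\delta_c^s]}{\sum_{c\le2}\sum_s\E[\omega_c^s]},
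\qquad \omega_c^s=\operatorname{Var}(x_c^s\mid A,U_c^{\out}).
\]

\begin{theorem}[The Local Sibling Test is valid and powerful]\label{thm:test}
\leavevmode
\begin{enumerate}
\item Under every model in $\Hadd$ and for every $n$, we have $\E[\mathcal E]=1$. Hence $P(\mathcal E\ge1/\alpha)\le\alpha$.
\item Under the alternative just described, $\E[W_i]=H\tau\bar\beta/2$, and for every $z\ge1$,
\[
P(\mathcal E<z)\le|\Lambda|\,z\exp\left(-nH\tau\bar\beta^2/384\right).
\]
\end{enumerate}
\end{theorem}

In a scan of $p$ windows, which may overlap, reporting those with $\mathcal E\ge p/\alpha$ controls the family-wise error rate. The e-BH procedure controls the false discovery rate for arbitrarily dependent e-values \cite{wr}, so it also applies. Up to a logarithmic factor, a window is reported once $h\gtrsim1/(nH\bar\beta^2)$.

The constant 384 overstates the cost of missing parents. Consider a small additive effect with independent noise, and measure the efficiency of a score by its squared mean over its variance. By Theorem~\ref{thm:identity}, the efficiency of $W_i$ relative to the oracle trio score $Y_1\{X_1(j)-\bar X_1(j)\}$ is $1/(4+2\tau)$. In a narrow window, four sibling pairs are thus worth about one perfectly phased trio.

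\subsection{Unknown and sex-specific maps}

The genetic map need not be known if all parents share it. Consider three groups of sibling pairs, each with $I(j)=1$:
\begin{itemize}
\item[$G_0$:] $I$ equals 1 throughout $g$;
\item[$G_-$:] $I$ has a single jump in $g$, from 2 to 1, to the left of $j$;
\item[$G_+$:] $I$ has a single jump in $g$, from 1 to 2, to the right of $j$.
\end{itemize}
Assume that each group has positive probability. Let $\mu_0,\mu_-,\mu_+$ be the means of $(Y_1-Y_2)\{X_1(j)-X_2(j)\}$ in the three groups.

\begin{proposition}[A shared law of meiosis need not be known]\label{prop:groups}
Let $K=2$ and suppose \eqref{eq:add} holds. Modify Haldane's model so that crossovers form a Poisson process with an unknown atomless intensity, the same in all meioses. Then
\[
\mu_-+\mu_+=\mu_0.
\]
The same is true for any common finite crossover process without fixed atoms, if the groups are restricted to pairs for which $I$ has no other jump on the chromosome.
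\end{proposition}

In words, $\mu_-$ sees the causes to the right of the window, $\mu_+$ sees those to the left, and $\mu_0$ sees both. An additive effect $\beta$ at $j$ adds $\beta H$ to each of the three means and so breaks the equation. Under the benchmark each group contains at least of order $nh$ pairs. Hoeffding's inequality within the groups then gives a test that again needs of order $1/(h\beta^2)$ families.

Known maps that differ between the parents can be handled by changing the contrast.

\begin{proposition}[General contrasts]\label{prop:weights}
Modify Haldane's model so that each parent $s$ has its own Poisson intensity, and let $\rho_s(t)=\E[U_1^s(t)U_1^s(j)]$. Let $a$ be weights on finitely many points of $[L,R]$, possibly depending on $A$, such that
\begin{equation}\label{eq:weights}
\sum_{t<j}a(t)\{1-\rho_s(t)^2\}=\sum_{t>j}a(t)\{1-\rho_s(t)^2\}=\sum_ta(t).
\end{equation}
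Under \eqref{eq:add}, the score $(Y_1-Y_2)D\sum_ta(t)S^s(t)$ has mean zero given $(A,Z)$. Adding $\beta X_c(j)$ to each phenotype changes this mean to $-\frac12\beta\Delta^s(j)^2\sum_ta(t)$.
\end{proposition}

Sibship data contain $S^m+S^f$, so it suffices to find weights that satisfy \eqref{eq:weights} for both sexes. Take $j$ and two points on each side of it. A solution with $\sum_ta(t)\ne0$ exists whenever the $2\times2$ matrix $(1-\rho_s(t)^2)_{s,t}$ is invertible on each side. The test is then exactly valid, although its power depends on how well conditioned these matrices are.

\subsection{Observing identity by descent}\label{sec:ibd}

Take a block of length $\varepsilon$ around $t$, and estimate $I(t)$ by $2-\max|X_1-X_2|$, with the maximum over the SNPs in the block. Suppose the block contains two sites where both parents are heterozygous, with opposite values of $\Delta^m\Delta^f$. The estimate is then correct unless the block contains a crossover, which has probability at most $4\varepsilon$. Since $|W_i|\le12$, miscalls shift the mean of the score by at most 24 times their probability, and the test can allow for this shift. Denser markers therefore remove the error in IBD, whereas Theorem~\ref{thm:trio} below holds at every marker density.

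If the parents' unphased genotypes are available, no estimate is needed. At a site where only parent $s$ is heterozygous, $S^s(t)=1-2\{X_1(t)-X_2(t)\}^2$. Applying Proposition~\ref{prop:weights} at three such sites, with the map of that parent, gives an exactly valid score that is a polynomial in the observed genotypes.

\section{The limits of the trio design}

\subsection{Unphased parents}

Now let $K=1$, and let $x$ denote the transmitted and untransmitted haplotypes of both parents. The unphased family data are $(x,Y)$. A \emph{switch} at $t\in g$ exchanges the transmitted and untransmitted alleles of one parent at all sites to the right of $t$ on that chromosome.

\begin{theorem}[Trios cannot localize moderate effects without phase]\label{thm:trio}
Take any model with Haldane meioses and a phenotype with finitely many values. Suppose that
\begin{enumerate}
\item the expected number of crossovers in $g$ given $x$ is always at most $\eta$;
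\item a switch in $g$ multiplies $P(Y=y\mid x)$ by at most $\gamma$, for all $x$ and $y$.
\end{enumerate}
If $\eta\gamma\le7/8$, then some model in $\Hadd$ has the same distribution of parental haplotypes and exactly the same distribution of $(x,Y)$. Hence every level-$\alpha$ test of $\Hadd$ has power at most $\alpha$, for every $n$.
\end{theorem}

The first condition limits what the population reveals about phase. Under linkage equilibrium, $x$ is independent of the crossovers and $\eta=4h$. For a radius of one centimorgan, the theorem then covers relative risks up to 21. The association may be overwhelmingly significant, and still no valid test can place its cause in the window.

\subsection{Phasing errors}

Localization from trios must therefore draw on information about phase from the wider population. The next result shows how accurate that information has to be.

\begin{proposition}[Rare phasing errors can imitate a causal variant]\label{prop:phase}
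Let $K=1$ and $0<\beta,h\le1/8$. There are a model in $\Hadd$ and a reported phasing $(\hat A,\hat U)$ with the following properties. The report always gives the correct $x$. It equals $(A,U)$ with probability at least $1-3\beta h$. The law of $(\hat A,\hat U,Y)$ is exactly the law of $(A,U,Y)$ under $P_\beta$.
\end{proposition}

About a fraction $4h$ of trios have a crossover in $g$. A guarantee based only on the frequency of phasing errors thus requires them to be rarer than crossovers by a factor of order $\beta$. This order is also sufficient, because the oracle score is bounded and has mean $\beta\tau/2$ under $P_\beta$. The proposition concerns worst-case errors, so it is compatible with the favorable simulation in \cite{bates}.

\section{The sample size of every sibship design}

For a null class $\mathcal H$, let $N_K(\mathcal H)$ be the smallest number of families for which some test has level $\alpha$ over all of $\mathcal H$ and power at least $1-\alpha$ at $P_\beta$.

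\begin{theorem}[Optimal sample sizes]\label{thm:table}
Let $0<\alpha\le1/4$ and $0<\beta,h\le1/8$. With either sibship data or unphased family data, $N_K(\mathcal H)/\log(1/\alpha)$ is given by the following table, up to factors depending only on $K$ and $\ell$:
\[
\renewcommand{\arraystretch}{2.1}
\begin{array}{c|ccc}
 & \Hadd & \Hint & \Hfree\\\hline
K=1 & \infty & \infty & \infty\\
K=2 & \dfrac1{h\beta^2} & \dfrac1{h\beta^2(h+\beta^2)} & \dfrac1{h^2\beta^2}\\
K\ge3 & \dfrac1{h\beta^2} & \dfrac1{h\beta^2} & \dfrac1{h^2\beta^2}
\end{array}
\]
The lower bounds $1/(h\beta^2)$ for all three classes and $1/(h^2\beta^2)$ for $\Hfree$ also hold with oracle data. They do so for every $K\ge1$ and every distribution of the parental alleles at the sites other than $j$.
\end{theorem}

The last statement shows that the coarse resolution noted in \cite{bates} is intrinsic. However quickly LD decays, a test that is immune to all confounders cannot use that decay to localize more finely.

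The first column is attained by the score of Algorithm~\ref{alg:test}. The other entries use three further scores. Under its null class, each has a conditionally fair sign, so each also gives an exact randomization test.

\paragraph{Swapping two siblings.} Let $E$ be the event that $I=2$ on the whole chromosome outside $g$, and set
\[
W^{\rm swap}=(Y_1-Y_2)\{X_1(j)-X_2(j)\}\one_E.
\]
On $E$, each child is a local digital twin of the other on this chromosome. This score is valid under $\Hfree$. If crossovers are Poisson, with any parent-specific maps, it is enough to require $I(L)=I(R)=2$.

\paragraph{Moving a breakpoint.} If $I$ has exactly one jump in $g$, let $\zeta=1$ when $j$ lies on the side with more sharing, and $\zeta=-1$ when it lies on the other side. Otherwise let $\zeta=0$. The score $W^{\rm pair}=Y_1Y_2\zeta$ is valid under $\Hint$.

\paragraph{Using two siblings as parents.} Let $E'$ be the event that $I_{23}$ has no jump in $g$, $I_{12}$ has exactly one, and $I_{12}(L)=I_{13}(R)=2$. On $E'$, child 1 copies child 2 up to a crossover and child 3 after it. The score
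\[
W^{\rm three}=Y_1\{2X_1(j)-X_2(j)-X_3(j)\}\one_{E'}
\]
is valid under $\Hint$.

\section{Discussion}

Causal localization requires crossovers to be observed, or at least observed through noise of known law. A second child provides this, and the parents' genotypes alone do not. Sibling cohorts that already exist can therefore support the local causal claims for which phased trios were proposed, at the same order of sample size.

Several limitations remain. Our results are mathematical, and we have not evaluated the tests on real data. Without parents, IBD must be estimated, which is difficult where a parent has a long run of homozygosity. For sex-specific maps and no parents, Proposition~\ref{prop:weights} gives valid tests, but we have not determined the optimal rate. Selecting families on both siblings' traits can violate \eqref{eq:add}, and the sign-symmetric scores should then be used. Finally, the optimal resolution is coarse for small effects. By Theorem~\ref{thm:table}, finer mapping requires additional assumptions, such as a restriction on how genetic effects vary between families.

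\appendix

\section{Proofs}\label{app:proofs}

Throughout, $\Delta^s$ means $\Delta^s(j)$. We begin with two standard facts.

\begin{lemma}[Betting on a bounded score]\label{lem:bet}
Let $W_1,\dots,W_n$ be i.i.d.\ with $|W_i|\le B$. For $|\lambda|\le1/(2B)$, put $\mathcal E_\lambda=\prod_i(1+\lambda W_i)$. If $\E W_i=0$, then $\E\mathcal E_\lambda=1$. If $\E W_i=\mu>0$, $\E W_i^2\le v$ and $\mu/(8v)\le\lambda\le\mu/(4v)$, then
\[
P(\mathcal E_\lambda<z)\le z\exp\{-n\mu^2/(16v)\}.
\]
\end{lemma}

\begin{proof}
The first claim follows from independence. For $u\ge-1/2$ we have $(1+u)^{-1}\le1-u+2u^2$. Hence $\E[\mathcal E_\lambda^{-1}]\le\exp\{-n\lambda(\mu-2\lambda v)\}\le\exp\{-n\mu^2/(16v)\}$, and Markov's inequality applies.
\end{proof}

\begin{lemma}[Two-point bound]\label{lem:two}
Suppose a test based on $n$ observations distinguishes $P$ from $Q$ with both errors at most $\alpha\le1/4$. Then $n\chi^2(P\|Q)$ and $n\chi^2(Q\|P)$ are both at least $\frac13\log(1/\alpha)$.
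\end{lemma}

\begin{proof}
The Kullback--Leibler divergence is at most $\chi^2$. By data processing, $n$ times that divergence, in either direction, is at least $(1-2\alpha)\log\{(1-\alpha)/\alpha\}\ge\frac13\log(1/\alpha)$.
\end{proof}

\subsection{The sibling identities}

We first prove Proposition~\ref{prop:weights}, since Theorem~\ref{thm:identity} follows from the same calculation.

\begin{proof}[Proof of Proposition~\ref{prop:weights}]
Condition on $(A,Z)$ throughout, and put $\psi^s=\sum_ta(t)S^s(t)$. Given $U_1$, the variable $\psi^s$ is a mean-zero function of $U_2^s$. The difference $D$ equals $\frac12\Delta^sU_2^s(j)$ plus terms independent of $U_2^s$. Since $\E[S^s(t)U_2^s(j)\mid U_1]=\rho_s(t)U_1^s(t)$, we obtain
\begin{equation}\label{eq:V}
\E[D\psi^s\mid U_1]=\tfrac12\Delta^sV,\qquad V=\sum_ta(t)\rho_s(t)U_1^s(t).
\end{equation}

By the Markov property, $\E[V\mid U_1^{\out}]$ is a function of the two signs $U_1^s(L),U_1^s(R)$. It is odd, so it is a linear combination of them. It therefore vanishes if $V$ is uncorrelated with both. The correlation of $U_1^s(t)$ with $U_1^s(L)$ is $\rho_s(L)/\rho_s(t)$ for $L\le t\le j$, and $\rho_s(L)\rho_s(t)$ for $t>j$. Thus
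\[
\E[VU_1^s(L)]=\rho_s(L)\Big[\sum_ta(t)-\sum_{t>j}a(t)\{1-\rho_s(t)^2\}\Big]=0,
\]
and likewise at $R$. Hence $\E[D\psi^s\mid U_1^{\out}]=0$.

Exchanging the two children only changes the sign of $D\psi^s$, so the same holds given $U_2^{\out}$. It holds given $U_c^{\out}$ for $c\ge3$ by independence. With \eqref{eq:add}, this proves the first claim.

For the second claim, \eqref{eq:weights} gives
\begin{equation}\label{eq:signal}
\E[VU_1^s(j)]=\sum_ta(t)\rho_s(t)^2=-\sum_ta(t).
\end{equation}
Each of the two children therefore contributes $-\frac14\beta(\Delta^s)^2\sum_ta(t)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:identity}]
Let $r=e^{-4h}$, so that $\tau=(1-r)/(1+r)$. The weights $a(j)=1$ and $a(L)=a(R)=-1/(1+r)$ satisfy \eqref{eq:weights} with common value $-\tau$, and they give $\psi=\psi^m+\psi^f$.

In \eqref{eq:V}, $V$ is now $U_1^s(j)$ minus a function of $U_1^{\out}$, and $\E[V\mid U_1^{\out}]=0$. Hence $V=U_1^s(j)-\bar U_1^s$, where $\bar U_c^s=\E[U_c^s(j)\mid U_c^{\out}]$. Summing \eqref{eq:V} over $s$ proves \eqref{eq:identity}. By \eqref{eq:signal},
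\begin{equation}\label{eq:tau}
\E[\{U_c^s(j)-\bar U_c^s\}^2]=\tau,\qquad \E[U_c^s(j)\bar U_c^s]=1-\tau.
\end{equation}
So the local residual has second moment $H\tau/2$.

The process $S^s$ has correlation $r$ at distance $h$ and $r^2$ at distance $2h$. Therefore
\[
\E[(\psi^s)^2]=1-\frac{4r}{1+r}+\frac{2+2r^2}{(1+r)^2}=\tau(2+\tau),\qquad \E[\psi^2]=2\tau(2+\tau).
\]
Next, $D^2$ equals $\sum_s(\Delta^s)^2\one\{S^s(j)=-1\}$ plus a cross term. Reversing the signs of both maternal paths preserves $\psi$ and reverses the cross term, so that term contributes nothing to $\E[D^2\psi^2]$. Reversing both paths of child 2 shows that $\E[\one\{S^s(j)=-1\}\psi^2]=\E[\psi^2]/2$. Thus $\E[D^2\psi^2]=H\,\E[\psi^2]$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:test}]
We have $|D|\le2$ and $|\psi|\le6$, so $|W_i|\le12$. Under $\Hadd$, Proposition~\ref{prop:weights} gives $\E W_i=0$, and the first claim follows from Lemma~\ref{lem:bet}.

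Under the alternative, apply \eqref{eq:identity} to each child:
\[
\E W_i=\tfrac12\sum_{c\le2}\E[Y_c\{X_c(j)-\bar X_c(j)\}]=\tfrac12\sum_{c\le2}\sum_s\E[\omega_c^s\delta_c^s].
\]
The second equality holds because $x_c^m$ and $x_c^f$ are independent given $(A,Z,U_c^{\out})$, and the conditional mean of $Y_c$ is affine in the binary variable $x_c^s$, with slope $\delta_c^s$. By \eqref{eq:tau}, $\sum_{c\le2}\sum_s\E\omega_c^s=H\tau$. Hence $\mu=\E W_i=H\tau\bar\beta/2$. By Theorem~\ref{thm:identity}, $\E W_i^2\le v=6H\tau$.

By symmetry we may assume $\bar\beta\ge0$, and we know that $\bar\beta\le2$. If $\bar\beta<2/n$, the claimed bound exceeds one. Otherwise $\Lambda$ contains a point $\lambda$ of the interval $[\bar\beta/96,\bar\beta/48]=[\mu/(8v),\mu/(4v)]$. Since $\mathcal E\ge\mathcal E_\lambda/|\Lambda|$ and $\mu^2/(16v)=H\tau\bar\beta^2/384$, Lemma~\ref{lem:bet} completes the proof.
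\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:groups}]
By \eqref{eq:add}, linearity and the symmetry between the children, we may replace $Y_1-Y_2$ by a function $F=F(A,Z,U_1^{\out})$. Almost surely no two crossovers coincide, so the jumps of $I$ are exactly the crossovers of the four meioses. In each group, exactly one parent $s$ is unshared at $j$, and $X_1(j)-X_2(j)=\Delta^sU_1^s(j)$. This parent is equally likely to be the mother or the father.

In $G_\pm$, the crossover comes from parent $s$ and is equally likely to belong to either child. In every case the initial signs of child 1 remain fair, because the group only constrains the signs of child 2 relative to them. Define
\begin{align*}
d_s&=\E[F\Delta^sU_1^s(j)\mid\text{child 1 has no crossover in }g],\\
e_s&=\E[F\Delta^sU_1^s(R)\mid\text{child 1 has exactly one crossover in $g$, from parent }s].
\end{align*}
For a general crossover process, we also condition on child 1 having no other crossover on the chromosome. In both settings, the law of $U_1^{\out}$ in the definition of $e_s$ does not depend on which half of $g$ contains the crossover.

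If the crossover belongs to child 1, then $U_1^s(j)=U_1^s(R)$ in $G_-$, and $U_1^s(j)=-U_1^s(R)$ in $G_+$. Therefore
\[
\mu_0=\tfrac12\sum_sd_s,\qquad \mu_-=\tfrac14\sum_s(d_s+e_s),\qquad \mu_+=\tfrac14\sum_s(d_s-e_s).\qedhere
\]
\end{proof}

\subsection{Trios}

\begin{proof}[Proof of Theorem~\ref{thm:trio}]
The idea is to undo the crossovers in $g$. Switches are commuting involutions of the finite set of values of $x$. For a function $q$ on this set, let $(Jq)(x)$ be the average of $q(\sigma x)$ over a switch $\sigma$ with a uniformly chosen parent and a uniform position in $g$. The operator $J$ preserves nonnegativity.

Let $x^\circ$ be the value that $x$ would take if we kept $U(L)$ and the crossovers outside $g$, and deleted those inside. The modified path of parent $s$ equals $U^s(L)$ in $g$, and equals $U^s(t)U^s(L)U^s(R)$ for $t\ge R$. So $x^\circ$ is a function of $(A,U^{\out})$. It is also independent of the crossovers in $g$, whose number $C$ is Poisson with mean $\kappa=4h$.

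We obtain $x$ from $x^\circ$ by $C$ independent random switches. The mass functions $q_0$ of $x$ and $q^\circ$ of $x^\circ$ thus satisfy
\[
q_0=e^{-\kappa}e^{\kappa J}q^\circ,\qquad
\E[C\one\{x=\cdot\}]=\sum_kk\,e^{-\kappa}\frac{(\kappa J)^k}{k!}q^\circ=\kappa Jq_0.
\]
The first assumption therefore says that $\kappa Jq_0\le\eta q_0$.

Let $q_y(x)=q_0(x)P(Y=y\mid x)$. The second assumption gives $\kappa Jq_y\le\eta\gamma q_y$, and by iteration $(\kappa J)^kq_y\le(\eta\gamma)^kq_y$. Define $q_y^\circ=e^{\kappa}e^{-\kappa J}q_y$. Dropping the even terms of positive order from the exponential series gives
\[
q_y^\circ\ge e^\kappa\{1-\sinh(\eta\gamma)\}q_y\ge0,
\]
because $\sinh(7/8)<1$. Moreover, $\sum_yq_y^\circ=e^\kappa e^{-\kappa J}q_0=q^\circ$.

Now keep the law of $(A,U)$, and given $(A,U)$ set $Y=y$ with probability $q_y^\circ(x^\circ)/q^\circ(x^\circ)$. The window is inert, and with one child \eqref{eq:add} is automatic. The pair $(x^\circ,Y)$ has mass function $q_y^\circ$ and is independent of the crossovers in $g$. So $(x,Y)$ has mass function $e^{-\kappa}e^{\kappa J}q_y^\circ=q_y$, as required.
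\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:phase}]
Keep the benchmark law of $(A,U)$. Let $Q$ be the model in which $Y\in\{\pm1\}$ has conditional mean $\beta\Delta^m\bar U_1^m/(1-\tau)$. This mean lies in $[-1,1]$, and $Q\in\Hadd$. With $T=U_1^m(j)\bar U_1^m$, the mean equals $\beta\xi_1T/(1-\tau)$.

Because the phases are fair, $x$ is independent of $U$. Also $\E T=1-\tau$ by \eqref{eq:tau}. Hence $\E_Q[Y\mid x]=\beta\xi_1$, so $(x,Y)$ has the same law under $Q$ and $P_\beta$. Since $T\le1$, the total variation distance between the two laws of $(A,U,Y)$ is
\[
\frac{\beta\,\E|T-(1-\tau)|}{2(1-\tau)}\le\frac{\beta\tau}{1-\tau}=\frac\beta2(e^{4h}-1)\le3\beta h.
\]
Given $(x,Y)$, take a maximal coupling of the two conditional laws of $(A,U)$. Let the copy from $Q$ be the truth and the copy from $P_\beta$ be the report. They have the same $x$, and they differ with probability equal to the distance above.
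\end{proof}

\subsection{Upper bounds in Theorem~\ref{thm:table}}

For each score, we verify that its null mean is zero, and we compute its mean $\mu$ and a bound $v$ on its second moment under $P_\beta$. Lemma~\ref{lem:bet} with $\lambda=\mu/(4v)$ and $z=1/\alpha$ then shows that $\lceil32v\mu^{-2}\log(1/\alpha)\rceil$ families suffice. The condition $\lambda\le1/(2B)$ holds with $B=12$ for the first score and $B=4$ for the others. All four scores use only sibship data.

\paragraph{The score $W$.} Its mean is zero under $\Hadd$. Under $P_\beta$ we have $H=1/2$ and $\bar\beta=2\beta$, so $\mu=\beta\tau/2$ and $v=3\tau$. Thus $\mu^2/v\asymp h\beta^2$.

\paragraph{The score $W^{\rm swap}$.} Under $\Hfree$, exchange the patterns of children 1 and 2 on the chromosome of $g$ whenever $E$ occurs. This preserves the law of $(A,Z,U)$. It leaves $U^{\out}$ unchanged, and hence also the conditional law of $Y$. It reverses $X_1(j)-X_2(j)$, so the score is symmetric. For Poisson crossovers, the Markov property lets us exchange just the segments in $g$ whenever $I(L)=I(R)=2$.

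Under $P_\beta$, we have $\mu=2\beta\pi$ and $v=4\pi$, where
\[
\pi=P(E,\ S^m(j)=-1)=\frac{(1-e^{-4h})^2}{8}\cdot\frac{1+e^{-8h}}4\cdot e^{-4(\ell-2h)}\asymp h^2.
\]
The three factors come from the maternal sharing at $L,j,R$, the paternal sharing at $L,R$, and the absence of crossovers outside $g$. Thus $\mu^2/v\asymp h^2\beta^2$.

\paragraph{The score $W^{\rm pair}$.} Under $\Hint$, condition on $(A,Z,U^{\out})$ and on the number of crossovers in $g$ in each meiosis. If children 1 and 2 have exactly one in total, its position is uniform on $g$ and independent of $Y$. So $\zeta$ is a fair sign.

Under $P_\beta$, we have $\E[Y_1Y_2\mid A,U]=\beta^2S^m(j)$. A single maternal crossover gives $\zeta=S^m(j)$. A single paternal crossover gives $\zeta=S^f(j)$, which is a fair sign independent of $S^m(j)$. Hence $\mu=4he^{-8h}\beta^2$, and we may take $v=8h$. Thus $\mu^2/v\asymp h\beta^4$. The better of this score and $W^{\rm swap}$ attains the entry for $K=2$ and $\Hint$.

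\paragraph{The score $W^{\rm three}$.} Use the same conditioning, which determines $E'$. On $E'$, child 1 has one crossover in $g$ and children 2 and 3 have none. So $X_2(j)$ and $X_3(j)$ are fixed, and $X_1(j)$ copies each with probability $1/2$. Under $\Hint$ this choice is independent of $Y$, and the score is symmetric.

Under $P_\beta$, the score is zero if the crossover is paternal. If it is maternal, then $\xi_2=-\xi_3$ and the score equals $Y_1\xi_1$. The probability of $E'$ with a maternal crossover is $\pi'=2he^{-12h}/16$. Hence $\mu=\beta\pi'$, $v=\pi'$, and $\mu^2/v\asymp h\beta^2$. \qed

\subsection{Lower bounds in Theorem~\ref{thm:table}}

For $K=1$, apply Theorem~\ref{thm:trio} with $\eta=4h\le1/2$ and $\gamma=(1+\beta)/(1-\beta)\le9/7$. For the other entries, we construct a null model $Q$ close to $P=P_\beta$ and apply Lemma~\ref{lem:two}. Because the classes are nested, three constructions suffice.

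\paragraph{Oracle data and $\Hadd$.} Keep the law of $(A,U)$, and let the $Y_c\in\{\pm1\}$ be conditionally independent with means $\beta\Delta^m\bar U_c^m$. This model is in $\Hadd$. Signs with means $u$ and $u'$ have $\chi^2$ divergence $(u-u')^2/(1-u'^2)$. The children are independent given $A$, so \eqref{eq:tau} gives
\[
\chi^2(P\|Q)\le\left(1+\frac{\beta^2\tau}{1-\beta^2}\right)^K-1\lesssim h\beta^2.
\]

\paragraph{Unphased family data, $K=2$, and $\Hint$.} We drop the superscript $m$ from $U_c^m$, $S^m$ and $\Delta^m$. Let $b=1/2$ if $S(L)=S(R)$, and $b=1$ otherwise. Keep the law of $(A,U)$, and for $y\in\{\pm1\}^2$ set
\[
4Q(y\mid A,U)=1+\beta b\Delta\sum_{c=1}^2y_c\{U_c(L)+U_c(R)\}+\beta^2y_1y_2\frac{S(L)+S(R)}2.
\]
The right side is at least $1-4\beta-\beta^2>0.48$, and the four probabilities sum to one. They depend on $U$ only through $U^{\out}$, so $Q\in\Hint$.

The genetic data are determined by $S$, $S^f$ and the signs $\Delta^s(t)U_1^s(t)$ at the heterozygous sites. These signs are independent of $U$, because the phases are fair. Given $S$, each of its jumps belongs to child 1 or child 2 according to an independent fair coin. Hence $U_c(j)U_c(L)$ has conditional mean one if $S$ has no jump in $(L,j)$, and zero otherwise. The same holds on the right.

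Let $\nu\in\{0,1,2\}$ count the halves of $g$ in which $S$ has no jump. Using $\Delta=\xi_cU_c(j)$, the laws of $Y$ given the genetic data are
\begin{align*}
4Q(y\mid\cdot)&=1+\beta b\nu(y_1\xi_1+y_2\xi_2)+\beta^2y_1y_2\{S(L)+S(R)\}/2,\\
4P(y\mid\cdot)&=1+\beta(y_1\xi_1+y_2\xi_2)+\beta^2y_1y_2S(j).
\end{align*}
If $S$ has no jump in $g$, these agree. If it has one, then $b\nu=1$ and the right sides differ by $\beta^2$ in absolute value. If it has more, they differ by at most $2\beta+2\beta^2$. The number of jumps is Poisson with mean $4h$, so the last two cases have probabilities at most $4h$ and $8h^2$. Since $Q(y\mid\cdot)>0.12$,
\[
\chi^2(P\|Q)\lesssim h\beta^4+h^2\beta^2.
\]

\paragraph{Oracle data and $\Hfree$.} We can generate $P$ as follows. Place each child in a hidden set $\mathcal B$ independently with probability $\beta$. Set $Y_c=\xi_c$ for $c\in\mathcal B$, and let the other phenotypes be independent fair signs.

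Generate $Q$ in the same way, with one change. If $\mathcal B\ne\emptyset$, choose one half of $g$ by a fair coin. For all children, give the mother crossover rate two on that half and zero on the other. Let $Z$ consist of $\mathcal B$ and the coin. For $c\in\mathcal B$, the sign $U_c^m(j)$ now equals the value of the path at the outer endpoint of the half with rate zero. So $Y_c$ is a function of $(A,Z,U_c^{\out})$, and $Q\in\Hfree$.

Let $C$ be the total number of maternal crossovers in $g$, which is Poisson with mean $2hK$ under $P$. Averaged over the coin, the modified law of the paths has the following density with respect to Haldane's law:
\[
\Gamma=\begin{cases}1,&C=0,\\ 2^{C-1}\one\{\text{all $C$ crossovers lie in the same half}\},&C\ge1.\end{cases}
\]
For $C\ge1$ we have $\E_P[\Gamma^2\mid C]=2^{C-1}$, so $\E_P[\Gamma^2]=\cosh(2hK)$. Averaging over $\mathcal B$, the likelihood ratio of the oracle data is
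\[
\frac{dQ}{dP}=1+(\Gamma-1)\,P(\mathcal B\ne\emptyset\mid A,U,Y).
\]
By Bayes' rule, $P(c\in\mathcal B\mid A,U,Y)\le2\beta$ for each child. Therefore
\[
\chi^2(Q\|P)\le4K^2\beta^2\{\cosh(2hK)-1\}\lesssim h^2\beta^2.
\]

The first and third constructions use the parental alleles only at $j$. They thus apply to every distribution of the remaining alleles, which proves the last statement of the theorem. \qed

\end{document}
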